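\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bL}{\mathbb L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\dl}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\tn}[1]{{|\kern-0.25ex|\kern-0.25ex|#1|\kern-0.25ex|\kern-0.25ex|}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

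\title[Sharp weak rates for SPDE with stable noise]
{Sharp weak convergence rates for semilinear SPDE\\
with multiplicative $\alpha$-stable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weak order of Galerkin--Euler approximations of semilinear parabolic equations with additive or multiplicative noise of $\alpha$-stable type, $\alpha\in(1,2)$. For Lipschitz test functions with a H\"older continuous derivative, which may depend on the path, the weak order is $\alpha$ times the strong order $\beta$. This was known for linear equations with additive noise, up to an arbitrarily small loss in the exponent. We show that for additive stable noise and $\alpha\beta<2$ there is no loss. For multiplicative noise there is a loss, and we identify it as a factor $\exp(C|\log h|^{2/(2+\alpha\beta)})$. We also find the optimal order for test functions of superlinear growth. The results apply to the nonlinear heat equation with stable space-time white noise in dimensions $d<4/\alpha$.
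\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is concerned with the weak error of space-time discretizations of
\begin{equation}\label{eq:SPDE}
\dl X(t)+AX(t)\,\dl t=F(X(t))\,\dl t+\int_EG(X(t-),z)\,\tilde N(\dl t,\dl z),\qquad X(0)=X_0.
\end{equation}
Here $A$ is a positive self-adjoint operator in a Hilbert space $H$, and the compensated Poisson random measure $\tilde N$ has jumps of $\alpha$-stable type, $\alpha\in(1,2)$. In general neither the solution nor its linearization has a moment of order $\alpha$.

For Gaussian noise the weak order is usually twice the strong order, see \cite{AKL} for additive and \cite{BD,CJK,Deb} for multiplicative noise. The same holds for additive square-integrable L\'evy noise \cite{AL19,KLS}. Multiplicative jump noise, together with a Gaussian part, has recently been treated by Chen, Hong, Lei and Wang \cite{CHLW}. They consider a spectral method under a step size restriction, $\mathcal C^3$ functions of the terminal value, and jumps of finite variation with exponential moments, which excludes stable noise. The only weak rate for SPDE with stable noise that we know of is due to Andersson and Lindner \cite[Theorem~5.16]{AL17}, and it is our starting point. For linear equations with additive noise and spatial regularity $\beta\in(\frac2\alpha-1,\frac2\alpha]$ they obtain
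\begin{equation}\label{eq:AL}
|\E f(\tilde X_{h,k})-\E f(X)|\leq C\big(h^{\alpha\beta_-}+k^{\alpha\beta_-/2}\big),\qquad\beta_-<\beta,
\end{equation}
where $h$ and $k$ are the mesh size and the time step. Their test functions have a H\"older continuous derivative and growth of order $\alpha_-\in[1,\alpha)$.

It is natural to ask whether \eqref{eq:AL} holds for the general equation \eqref{eq:SPDE}, for all $\beta\in(0,\frac2\alpha]$, and with $\beta_-=\beta$. The answer has three parts. Put $\tau=h^2+k$ and $\kappa=\alpha\beta/2$, and suppose that the jump sizes have stable tails.
\begin{enumerate}[(i)]
\item For semilinear equations with additive noise and $\kappa<1$, the error is $O(\tau^\kappa)$. For the heat equation with stable white noise this is attained, both in $h$ and in $k$.
\item For multiplicative noise and $\alpha_-=1$, the estimate \eqref{eq:AL} is true but its endpoint version is false. The optimal bound is
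\[
\tau^\kappa\exp\big(C|\log\tau|^{1/(1+\kappa)}\big),\qquad\tau\to0.
\]
\item For multiplicative noise and $\alpha_->1$, even \eqref{eq:AL} is false. The optimal order in $h$ is $(\alpha+1-\alpha_-)\beta$.
\end{enumerate}
The upper bounds require no coupling of $h$ and $k$, no nondegeneracy of the noise, and no more smoothness of $f$ than in \cite{AL17}. Optimality in (ii) and (iii) refers to the class of equations, not to each of its members. Two finer points remain open. For $\kappa=1$ our bound in (i) carries a factor $|\log\tau|$, and we do not know whether it is needed. We also admit coefficients whose derivatives are H\"older continuous only in a weaker norm. For these we get a larger power of $|\log\tau|$ in (ii), still less than one, which we do not claim to be optimal.

Our proof does not use a Kolmogorov equation. As in the work of Cl\'ement, Kohatsu-Higa and Lamberton \cite{CKL} on Brownian equations, we apply duality to the linearized error equation. As in \cite{AL17,AL19}, the duality comes from Mecke's formula. Three further steps are needed for multiplicative stable noise. A change of measure damps the large jumps and provides moments of an order $q>\alpha$. A self-improving inequality shows that the linearized expectation depends H\"older continuously on the input of the equation, although no moments beyond $q$ are available. Finally, regularity with respect to the time at which a jump is inserted replaces the missing higher derivatives of $f$. The last step is in the spirit of Zhang's path regularity for backward equations \cite{Zhang} and of the dyadic construction of Young's integral. A factor of the same shape as in (ii) was found by Chong and Kevei \cite{CK} in the tail probabilities of the heat equation with multiplicative L\'evy noise. The optimization over the moment exponent and the use of chains of large jumps appear there as well. Lower bounds by means of test functions that vary with the discretization were used by Br\'ehier \cite{Bre}.

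\subsection*{Overview of the article}
Section~\ref{sec:prel} fixes notation and lists the standard results that we use. Section~\ref{sec:setting} introduces the equation, the change of measure and the scheme. The upper bounds are stated in Theorem~\ref{thm:main} and proved in Section~\ref{sec:weak}. The lower bounds form Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. The appendix contains the proofs of the strong estimates and of the deterministic error bounds for our examples.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and conventions}
Let $(H,\|\cdot\|)$ be a separable real Hilbert space, let $V$ be a separable Banach space that is densely and continuously embedded in $H$, and let $U:=V^*$, so that $V\subset H\subset U$. Measurability and integrals of $U$-valued mappings are meant in the weak$^*$ sense. An operator $B\in\mathcal L(H)$ \emph{extends to $U$} if $B^*$ maps $H$ boundedly into $V$. The extension is the adjoint of this mapping. It commutes with weak$^*$ integrals, and its norm is denoted by $\|B\|_{U\to H}$. We write $q'$ for the exponent conjugate to $q$. The final time $T$ is fixed, and $c,C$ are positive constants whose values may vary.

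\subsection{Poisson integrals and a Volterra inequality}
Let $N$ be a Poisson random measure on $[0,T]\times E$ with intensity $\dl t\otimes\nu$, where $E$ is a Borel space and $\nu$ is $\sigma$-finite. We identify $N$ with its set of points, put $\tilde N:=N-\dl t\otimes\nu$, and let $\cF_t$ be generated by the points before time $t$ and the null sets. Mecke's formula \cite[Theorem~4.1]{LP} states that
\begin{equation}\label{eq:Mecke}
\E\sum_{(t,z)\in N}\Psi(N,t,z)=\int_0^T\!\!\int_E\E\,\Psi(N+\delta_{(t,z)},t,z)\,\nu(\dl z)\,\dl t
\end{equation}
if $\Psi\geq0$ or if the right hand side converges absolutely. For predictable $H$-valued $\Phi$ we have, uniformly in $q\in[1,2]$,
\begin{equation}\label{eq:Lq}
\E\Big\|\int_0^T\!\!\int_E\Phi\,\dl\tilde N\Big\|^q\leq C\,\E\int_0^T\!\!\int_E\|\Phi\|^q\,\dl\nu\,\dl t,
\end{equation}
see \cite[Remark~4.6]{AL17}. For an operator-valued kernel $B(t,s)$ that vanishes for $t\leq s$ we set
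\[
(B*a)(t):=\int_0^tB(t,s)a(s)\,\dl s,\qquad
(B\diamond b)(t):=\int_{(0,t)}\int_EB(t,s)b(s,z)\,\tilde N(\dl s,\dl z),
\]
always taking predictable versions.

We need the singular Gronwall lemma \cite[Lemma~7.1.1]{Henry} with explicit constants. These can be read off from the resolvent kernel $\sum_{n\geq1}(\Lambda\Gamma(\theta))^nt^{n\theta-1}/\Gamma(n\theta)$.

\begin{lemma}[Gronwall inequality]\label{lem:Gronwall}
Let $\theta\in(0,1]$ and $\Lambda\geq1$. If $a,y\geq0$ are integrable on $(s,T]$ and $y(t)\leq a(t)+\Lambda\int_s^t(t-r)^{\theta-1}y(r)\,\dl r$, then
\[
y(t)\leq a(t)+C\Lambda\int_s^te^{C\Lambda^{1/\theta}(t-r)}(t-r)^{\theta-1}a(r)\,\dl r.
\]
For $a(t)=(t-s)^{-b}$, $b\in[0,1)$, this gives $y(t)\leq Ce^{C\Lambda^{1/\theta}(t-s)}(t-s)^{-b}$. The constants stay bounded if $\theta$ and $1-b$ stay away from zero.
\end{lemma}

\section{The equation and its discretization}\label{sec:setting}

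\subsection{Setting and examples}
We fix $1<\alpha<\alpha_+\leq2$ and $\beta\in(0,\frac2\alpha]$, and put
\[
\rho:=\tfrac2\alpha-\beta,\qquad\kappa:=\tfrac{\alpha\beta}2=1-\tfrac{\alpha\rho}2\in(0,1].
\]

\begin{assumption}[Operator]\label{as:A}
The operator $A$ is self-adjoint and positive definite in $H$, with compact inverse. The operators $S(t):=e^{-tA}$, $t>0$, extend to $U$, and $\|S(t)\|_{U\to H}\leq Ct^{-\rho/2}$.
\end{assumption}

We write $\dot H^r$ for the space with norm $\|A^{r/2}\cdot\|$ and regard $S$ also as the kernel $S(t,s):=\one_{t>s}S(t-s)$. To accommodate Nemytskii operators we fix $\rho_*\in[\rho,\frac2\alpha)$ and set
\[
|u|_*:=\sup_{0<t\leq T}t^{\rho_*/2}\|S(t)u\|\leq C\|u\|_U,\qquad
\kappa_*:=\kappa-\tfrac{\rho_*-\rho}2>0.
\]
The main case is $\rho_*=\rho$, in which $\kappa_*=\kappa$.

\begin{assumption}[Noise]\label{as:N}
Every mark $z\in E$ has a measurable size $|z|>0$, and $\nu=\int\pi_r\,\bar\nu(\dl r)$ for a probability kernel with $\pi_r(|z|=r)=1$. For all $\eta>0$,
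\[
\Lambda_\eta:=1+\int_0^\infty\min(r^{\alpha+\eta},r^{\alpha-\eta})\,\bar\nu(\dl r)<\infty.
\]
\end{assumption}

This is the moment condition of \cite{AL17}. We say that the noise has \emph{stable tails} if
\begin{equation}\label{eq:tails}
\bar\nu((r,\infty))\leq Cr^{-\alpha}\quad\text{for all }r>0.
\end{equation}
Every $\alpha$-stable noise has this property, and it implies $\Lambda_\eta\leq C/\eta$ for $\eta\leq1$.

\begin{assumption}[Coefficients]\label{as:FG}
The initial value $X_0\in\dot H^{\alpha\beta}$ is deterministic, and $F\colon H\to U$, $G\colon H\times E\to U$ are measurable. There are jointly measurable $U$-valued mappings $F'(x)v$ and $G'(x,z)v$, linear in $v$, such that $F(x+v)-F(x)=\int_0^1F'(x+\sigma v)v\,\dl\sigma$, and likewise for $G$. In the case of $G$, linearity and this identity are required only up to $\nu$-null sets. For all $x,y,v\in H$ and $\bar\nu$-almost all $r$,
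\begin{gather*}
\|F'(x)v\|_U\leq C\|v\|,\qquad|F'(x)v-F'(y)v|_*\leq C\|x-y\|^{\alpha_+-1}\|v\|,\\
\int\|G(0,z)\|_U^{\alpha_+}\pi_r(\dl z)\leq Cr^{\alpha_+},\qquad
\int\|G'(x,z)v\|_U^{\alpha_+}\pi_r(\dl z)\leq Cr^{\alpha_+}\|v\|^{\alpha_+},\\
\int\big(r+\|G(x,z)\|_U\big)^{\alpha_+-1}|G'(x,z)v-G'(y,z)v|_*\,\pi_r(\dl z)\leq Cr^{\alpha_+}\|x-y\|^{\alpha_+-1}\|v\|.
\end{gather*}
\end{assumption}

The last condition is designed to cover both bounded and affine $G$. The first order bounds imply all five bounds with $1$ in place of $\alpha_+$. By H\"older's inequality they therefore hold with any $q\in[1,\alpha_+]$ in place of $\alpha_+$, uniformly in $q$.

\begin{example}[L\'evy processes in $\dot H^{-\rho}$]\label{ex:AL}
Assumption~\ref{as:A} always holds with $V=\dot H^\rho$ and $U=\dot H^{\beta-2/\alpha}$. The equations of \cite{AL17} correspond to $E=U\setminus\{0\}$, $|z|=\|z\|_U$, $F=0$ and $G(x,z)=z$.
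\end{example}

\begin{example}[Stable space-time white noise]\label{ex:white}
Let $d<4/\alpha$, let $\cO\subset\R^d$ be a bounded convex polyhedral domain, and consider
\[
\partial_tu=\Delta u+g_0(u)+g(u)\dot L,\qquad u|_{\partial\cO}=0,
\]
where $\dot L$ is a centered $\alpha$-stable white noise. Suppose that $g_0'$ and $g'$ are bounded and Lipschitz, and that $g$ is bounded or affine. Take $H=L^2(\cO)$ and $V=C_0(\cO)$, so that $U$ is the space of finite signed measures. The Gaussian bound on the heat kernel gives Assumption~\ref{as:A} with $\rho=d/2$. The marks are $z=(\xi,\sigma)\in\cO\times(\R\setminus\{0\})$, with $|z|=|\sigma|$, and
\[
F(x)=g_0(x(\cdot)),\qquad G(x,z)=\sigma g(x(\xi))\delta_\xi,
\]
where $x(\xi)$ is a jointly measurable version of point evaluation. Under $\pi_r$ the point $\xi$ is uniform in $\cO$. Since $\int_\cO|x-y||v|\,\dl\xi\leq\|x-y\|\|v\|$, Assumption~\ref{as:FG} holds with $\alpha_+=2$ and $\rho_*=\rho$. Thus $\kappa=\kappa_*=1-\alpha d/4$.
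\end{example}

Let $\Omega_n$ be the event that no mark has size greater than $n$. A \emph{mild solution} of \eqref{eq:SPDE} is a predictable process $X$ such that, for some $q>\alpha$ and all $n$, $\sup_t\E[\one_{\Omega_n}\|X(t)\|^q]<\infty$, and such that for every $t$, almost surely,
\[
X(t)=S(t)X_0+(S*F(X))(t)+(S\diamond G(X))(t).
\]
The stochastic integral is the limit in probability of the pathwise integrals over $\{|z|>1/n\}$.

\subsection{A change of measure}\label{sec:tilt}
Fix $\eta_0\in(0,\alpha-1)$ with $\alpha+\eta_0\leq\alpha_+$ and $(\alpha+\eta_0)\rho_*<2$. For $\eta\in(0,\eta_0]$ we put $\Lambda:=\Lambda_\eta$ and
\[
q:=\alpha+\eta,\qquad\theta:=1-\tfrac{q\rho}2=\kappa-\tfrac{\eta\rho}2,\qquad
\gamma:=\tfrac{(q-1)\rho+\rho_*}2=1-\kappa_*+\tfrac{\eta\rho}2.
\]
Then $1-\theta\leq\gamma\leq(\alpha+\eta_0)\rho_*/2<1$. Constants $C$ do not depend on $\eta$ unless this is indicated. The letter $K$ stands for any constant of the form
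\begin{equation}\label{eq:K}
K=\exp\big(C\Lambda^{1/(1-\gamma)}\big).
\end{equation}
Define
\[
\mu(\dl z):=\min(1,|z|^{-2\eta})\,\nu(\dl z),\qquad\Pi:=\prod_{(t,z)\in N}\max(1,|z|),\qquad\dl\P_\eta:=c_\eta\Pi^{-2\eta}\,\dl\P,
\]
where $c_\eta:=\exp(T(\nu-\mu)(E))\in[1,C]$. The formula for the Laplace functional of $N$ \cite[Theorem~3.9]{LP} shows that $\E\Pi^p<\infty$ for $p<\alpha$, and that $\P_\eta$ is a probability measure under which $N$ is Poisson with intensity $\dl t\otimes\mu$. By H\"older's inequality with $p=\alpha-\eta$, every random variable $Y\geq0$ satisfies
\begin{equation}\label{eq:transfer}
\E Y^p\leq\big(\E[\Pi^{-2\eta}Y^q]\big)^{p/q}\big(\E\Pi^p\big)^{1-p/q}\leq C_\eta(\E_\eta Y^q)^{p/q}.
\end{equation}

The measures $\P$ and $\P_\eta$ are equivalent. Under $\P_\eta$, equation \eqref{eq:SPDE} keeps its form if $\nu$ is replaced by $\mu$ and $F$ by
\[
F_\eta:=F-\int_EG(\cdot,z)\,(\nu-\mu)(\dl z).
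\]
As $\int_{|z|>1}|z|\,\nu(\dl z)<\infty$, the mapping $F_\eta$ obeys the same bounds as $F$, uniformly in $\eta$. With $\Theta(x,z):=(|z|+\|G(x,z)\|_U)^{q-1}$, integration over $r$ in Assumption~\ref{as:FG} gives
\begin{equation}\label{eq:G}
\begin{gathered}
\int\|G(x,z)\|_U^q\,\mu(\dl z)\leq C\Lambda(1+\|x\|)^q,\qquad\int\|G'(x,z)v\|_U^q\,\mu(\dl z)\leq C\Lambda\|v\|^q,\\
\int\Theta(x,z)\,|G'(x,z)v-G'(y,z)v|_*\,\mu(\dl z)\leq C\Lambda\|x-y\|^{q-1}\|v\|.
\end{gathered}
\end{equation}

\subsection{The scheme and its strong order}
For $h,k\in(0,1)$ we write
\[
t_m:=mk,\qquad\tau:=h^2+k,\qquad L_\tau:=\log(e+1/\tau).
\]
No constant below depends on $h$ or $k$.

\begin{assumption}[Discretization]\label{as:disc}
Let $P_h$ be the orthogonal projection onto a finite-dimensional space $V_h\subset H$, let $A_h$ be an operator on $V_h$, and set $S_{h,k}^m:=(1+kA_h)^{-m}P_h$. The operator $S_{h,k}$ extends to $U$, and
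\begin{gather*}
\|S_{h,k}^m\|_{U\to H}\leq Ct_m^{-\rho/2},\qquad\|S_{h,k}^m-S(t_m)\|_{U\to H}\leq C\tau^{1-\rho/2}t_m^{-1},\qquad0<t_m\leq T,\\
\|(S_{h,k}^m-S(t_m))X_0\|\leq C\tau^\kappa,\qquad0\leq t_m\leq T.
\end{gather*}
\end{assumption}

The following lemma is proved in the appendix.

\begin{lemma}[Admissible discretizations]\label{lem:disc}
Assumption~\ref{as:disc} holds
\begin{enumerate}[(i)]
\item in Example~\ref{ex:AL} with $\rho<1$, for all methods satisfying \cite[Assumption~5.8]{AL17};
\item in Example~\ref{ex:AL} with any $\rho$, for the spectral method, in which $V_h$ is spanned by the eigenvectors of $A$ with eigenvalues at most $h^{-2}$ and $A_h=A|_{V_h}$;
\item in Example~\ref{ex:white}, for piecewise linear finite elements on quasi-uniform meshes.
\end{enumerate}
\end{lemma}

The linearly implicit Euler scheme is given by $X^0:=P_hX_0$ and
\[
X^{m+1}:=S_{h,k}\big(X^m+kF(X^m)\big)+\int_{[t_m,t_{m+1})}\int_ES_{h,k}G(X^m,z)\,\tilde N(\dl s,\dl z).
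\]
We set $\tilde X(t)=\tilde X_{h,k}(t):=X^{\lfloor t/k\rfloor}$. With $m=\lfloor t/k\rfloor-\lfloor s/k\rfloor$, define the kernels $\tilde S(t,s):=\one_{m\geq1}S_{h,k}^m$ and $Q:=\tilde S-S$. Then $\tilde X$ satisfies the mild equation with kernel $\tilde S$ and free term $S_{h,k}^{\lfloor t/k\rfloor}X_0$. Equivalently,
\begin{equation}\label{eq:defect}
\begin{aligned}
\tilde X&=S(\cdot)X_0+\varepsilon+S*F(\tilde X)+S\diamond G(\tilde X),\\
\varepsilon&:=\varepsilon_0+Q*F(\tilde X)+Q\diamond G(\tilde X),
\end{aligned}
\end{equation}
where $\varepsilon_0(t):=(S_{h,k}^{\lfloor t/k\rfloor}-S(t))X_0$ has norm at most $C\tau^\kappa$. These identities are unchanged when $(F,\nu)$ is replaced by $(F_\eta,\mu)$.

We have $|t_m-(t-s)|<k$, and hence $\|\tilde S(t,s)\|_{U\to H}\leq C(t-s)^{-\rho/2}$. If $t-s>2\tau$, then $m\geq1$ and $\|S(t_m)-S(t-s)\|_{U\to H}\leq Ck(t-s)^{-1-\rho/2}$. It follows that
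\begin{equation}\label{eq:Q}
\begin{gathered}
\|Q(t,s)\|_{U\to H}\leq C\bar Q(t-s),\qquad\bar Q(u):=\one_{(0,T]}(u)\min\big(u^{-\rho/2},\tau^{1-\rho/2}u^{-1}\big),\\
\int\bar Q\,\dl u\leq C\tau^{1-\rho/2}L_\tau,\qquad\int\bar Q^q\,\dl u\leq C\tau^\theta.
\end{gathered}
\end{equation}

The proofs of the next two results are also given in the appendix.

\begin{prop}[Regularity and strong order]\label{prop:strong}
Under Assumptions~\ref{as:A}, \ref{as:N}, \ref{as:FG} and \ref{as:disc} there is a unique mild solution $X$. For $0\leq s\leq t\leq T$,
\begin{gather*}
\E_\eta\|X(t)\|^q+\E_\eta\|\tilde X(t)\|^q\leq K,\qquad\E_\eta\|X(t)-X(s)\|^q\leq K(t-s)^\theta,\\
\E_\eta\|\varepsilon(t)\|^q+\E_\eta\|\tilde X(t)-X(t)\|^q\leq K\tau^\theta.
\end{gather*}
For $p\in[1,\alpha)$ and $\beta_-<\beta$, the variables $X(t)$, $\tilde X(t)$ are bounded in $L^p(\P;H)$, and $\sup_t\|\tilde X(t)-X(t)\|_{L^p(\P;H)}\leq C_{p,\beta_-}\tau^{\beta_-/2}$.
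\end{prop}

\begin{lemma}[Truncation]\label{lem:trunc}
Let $p_n$ be the projection onto the first $n$ vectors of an orthonormal basis $(e_i)$ of $H$. Let $X_n$, $\tilde X_n$ be the solution and the scheme for the coefficient $\one_{|z|>1/n}G(p_nx,z)$. Then $X_n(t)\to X(t)$ and $\tilde X_n(t)\to\tilde X(t)$ in $L^p(\P;H)$ for $p<\alpha$, uniformly in $t$.
\end{lemma}

\section{The weak order}\label{sec:weak}

\subsection{Test functions and main result}

\begin{assumption}[Test function]\label{as:f}
Let $\zeta$ be a probability measure on $[0,T]$, and let $\|\cdot\|_\zeta$ be the norm of $L^1(\zeta;H)$. We have $f=\varphi\circ I$, where $I$ is a linear contraction from $L^1(\zeta;H)$ into a separable Hilbert space and $\varphi$ is Fr\'echet differentiable. For some $\alpha_-\in[1,\alpha)$,
\[
[\varphi]:=\|\varphi'(0)\|+\sup_{x\neq y}\frac{\|\varphi'(x)-\varphi'(y)\|}{\varpi(\|x-y\|)}\leq1,\qquad\varpi(r):=\min(r^{\alpha_--1},r^{\alpha_+-1}).
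\]
\end{assumption}

Up to normalization, $Ix=\int x\,\dl\zeta$ gives the class of \cite{AL17}. Functions of finitely many values $x(s_1),\dots,x(s_n)$ are included as well. Using the same $\alpha_+$ here and in Assumption~\ref{as:FG} is no restriction, since both assumptions persist when $\alpha_+$ is decreased. We write $\Err(f):=|\E f(\tilde X_{h,k})-\E f(X)|$.

\begin{theorem}[Weak order]\label{thm:main}
Let Assumptions~\ref{as:A}, \ref{as:N}, \ref{as:FG}, \ref{as:disc} and \ref{as:f} hold, and let $\beta_-\in[0,\beta)$. The following estimates hold for all $h,k\in(0,1)$, with constants independent of $\zeta$, $I$ and $\varphi$.
\begin{enumerate}[(i)]
\item If $G$ does not depend on $x$, then $\Err(f)\leq C\tau^{\alpha\beta_-/2}$. If moreover the noise has stable tails, then
\[
\Err(f)\leq C\big(h^{\alpha\beta}+k^{\alpha\beta/2}\big)\quad\text{for }\beta<\tfrac2\alpha,\qquad
\Err(f)\leq C\tau L_\tau\quad\text{for }\beta=\tfrac2\alpha.
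\]
\item For general $G$ and $\alpha_-=1$ we have $\Err(f)\leq C\tau^{\alpha\beta_-/2}$. If moreover the noise has stable tails, then
\[
\Err(f)\leq\big(h^{\alpha\beta}+k^{\alpha\beta/2}\big)\exp\big(CL_\tau^{1/(1+\kappa_*)}\big).
\]
\item For general $G$ and $\alpha_-\in[1,\alpha)$ we have $\Err(f)\leq C\tau^{(\alpha+1-\alpha_-)\beta_-/2}$.
\end{enumerate}
\end{theorem}

\begin{remark}[Reduction to finitely many jumps]\label{rem:finite}
The coefficient $G(p_nx,z)$ satisfies Assumption~\ref{as:FG} with unchanged constants, and its derivative may be taken as $\sum_{i\leq n}\langle v,e_i\rangle G'(p_nx,z)e_i$. Moreover, $|f(x)-f(y)|\leq C(1+\|x\|_\zeta+\|y\|_\zeta)^{\alpha_--1}\|x-y\|_\zeta$. By Lemma~\ref{lem:trunc} we may therefore assume in the rest of this section that $\nu$ is concentrated on $\{|z|>1/n\}$ and that $G'(x,z)\in\mathcal L(H,U)$ for all $x,z$, provided that no constant depends on $n$. Then $N$ has finitely many points. For almost every realization, each equation below is a deterministic Volterra equation with Lipschitz drift, which is solved uniquely from one jump time to the next.
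\end{remark}

\subsection{Additive noise}
Here the effect of an additional jump can be bounded pathwise, as in \cite{AL19}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Put $e:=\tilde X-X$ and
\[
\bar f:=\int_0^1f'(X+\sigma e)\,\dl\sigma,\qquad B(t):=\int_0^1F'(X(t)+\sigma e(t))\,\dl\sigma.
\]
Let $Jv$ be the pathwise solution of $y=v+S*(By)$. By \eqref{eq:defect} we have $f(\tilde X)-f(X)=\bar fJ\varepsilon$. Lemma~\ref{lem:Gronwall} yields, with a deterministic constant,
\begin{equation}\label{eq:Jpath}
\|Jv(t)\|\leq\|v(t)\|+C\int_0^t(t-r)^{-\rho/2}\|v(r)\|\,\dl r.
\end{equation}
Since $\|\bar f\|\leq C(1+\|X\|_\zeta+\|\tilde X\|_\zeta)^{\alpha_--1}$, H\"older's inequality, Proposition~\ref{prop:strong} and \eqref{eq:Q} give $\E\|\bar f\|\leq C$ and
\[
\E\big|\bar fJ(\varepsilon_0+Q*F(\tilde X))\big|\leq C(\tau^\kappa+\tau^{1-\rho/2}L_\tau).
\]
This is of the required size, because $1-\rho/2>\kappa$ when $\rho>0$.

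Let $u_{s,z}:=Q(\cdot,s)G(z)$, and indicate by a superscript $+$ that the point $(s,z)$ has been added to $N$. By \eqref{eq:Mecke},
\begin{equation}\label{eq:adddual}
\E\,\bar fJ(Q\diamond G)=\int_0^T\!\!\int_E\E\big[(\bar f^+-\bar f)y^++\bar f(y^+-y)\big]\,\nu(\dl z)\,\dl s,
\end{equation}
where $y:=Ju_{s,z}$ and $y^+:=J^+u_{s,z}$. Absolute convergence follows from the bounds below. Write $g:=\|G(z)\|_U$ and
\begin{gather*}
b_\zeta(s):=\int_{(s,T]}(t-s)^{-\rho/2}\zeta(\dl t),\qquad b_*(s):=\int_{(s,T]}(t-s)^{-\rho_*/2}\zeta(\dl t),\\
\hat Q(u):=\bar Q(u)+\int_0^ur^{-\rho/2}\bar Q(u-r)\,\dl r.
\end{gather*}
By \eqref{eq:Jpath}, $\|y(t)\|+\|y^+(t)\|\leq Cg\hat Q(t-s)$. By Lemma~\ref{lem:Gronwall}, both $X^+(t)-X(t)$ and $\tilde X^+(t)-\tilde X(t)$ have norm at most $Cg\one_{t>s}(t-s)^{-\rho/2}$. Hence $\|\bar f^+-\bar f\|\leq C\varpi(gb_\zeta(s))$. From $y^+-y=J^+(S*((B^+-B)y))$ and $\min(1,r^{\alpha_+-1})\leq\varpi(r)$ we also get
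\[
\|y^+-y\|_\zeta\leq C\int_s^Tb_*(t)\,\varpi\big(g(t-s)^{-\rho/2}\big)\,g\,\hat Q(t-s)\,\dl t.
\]
Set $\Phi(a):=\int_E\varpi(ag)g\,\dl\nu$. Note that $\int_0^Tb_*\,\dl t\leq C$ and $(t-s)^{-\rho/2}=b_{\delta_t}(s)$. Thus the modulus of \eqref{eq:adddual} is at most
\begin{equation}\label{eq:addsup}
C\sup_{t,\zeta'}\int_0^t\Phi(b_{\zeta'}(s))\,\bar Q(t-s)\,\dl s,
\end{equation}
where $t\in[0,T]$ and $\zeta'$ ranges over the probability measures on $[0,T]$.

We have $\Phi(a)\leq C\int\min(a^{\alpha_--1}r^{\alpha_-},a^{\alpha_+-1}r^{\alpha_+})\,\bar\nu(\dl r)$. Therefore $\Phi(a)\leq C_p(1+a^{p-1})$ for every $p\in(\alpha,\alpha+\eta_0]$. Under \eqref{eq:tails} this holds also for $p=\alpha$, as one sees by splitting the integral at $r=1/a$. The mean of $b_{\zeta'}$ over an interval of length $u$ is at most $Cu^{-\rho/2}$. By Jensen's inequality, the integral of $\Phi(b_{\zeta'})$ over this interval is at most $C_pu^{1-(p-1)\rho/2}$. A dyadic decomposition in $t-s$ now bounds \eqref{eq:addsup} by
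\[
C_p\sum_{u=2^{-j}T,\ j\geq0}\min\big(u^{1-p\rho/2},\ \tau^{1-\rho/2}u^{-(p-1)\rho/2}\big).
\]
For $\rho>0$ the terms decay geometrically on both sides of $u=\tau$, and the sum is $O(\tau^{1-p\rho/2})$. For $\rho=0$ it is $O(\tau L_\tau)$. Take $p=\alpha$ under \eqref{eq:tails}, and $p$ close to $\alpha$ otherwise.
\end{proof}

\subsection{Duality for the linearized equation}\label{sec:lin}
Throughout this subsection $\alpha_-=1$, so that
\[
\|f'(x)\|\leq1,\qquad\|f'(x)-f'(y)\|\leq\|x-y\|_\zeta^{q-1}.
\]
We work under $\P_\eta$. Thus $\E$ and $F$ stand for $\E_\eta$ and $F_\eta$, and $N$ is compensated by $\dl t\otimes\mu$. Define
\[
\psi_\lambda(s):=\int_{(s,T]}e^{2\lambda(t-s)}(t-s)^{-\gamma}\zeta(\dl t),\qquad\bar\zeta(\dl t):=\zeta(\dl t)+(1+\psi_0(t))\,\dl t.
\]
Splitting at $u/2$ shows that $\int_0^ue^{-\lambda r}r^{-\gamma}(u-r)^{-\gamma}\dl r\leq C\lambda^{\gamma-1}u^{-\gamma}$. Consequently, for $\lambda\geq1$,
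\begin{equation}\label{eq:psi}
\int_s^Te^{\lambda(t-s)}(t-s)^{-\gamma}\psi_\lambda(t)\,\dl t\leq C\lambda^{\gamma-1}\psi_\lambda(s).
\end{equation}
The mass of $\bar\zeta$ is at most $C$. By \eqref{eq:psi} with $\lambda=1$ and since $1-\theta\leq\gamma$,
\begin{equation}\label{eq:zeta}
\int_{(s,T]}(t-s)^{\theta-1}\bar\zeta(\dl t)\leq C(1+\psi_0(s)).
\end{equation}

Let $\bL$ be the space of predictable $H$-valued processes with $\tn{v}^q:=\int\E\|v(t)\|^q\bar\zeta(\dl t)<\infty$. Let $\bL_s$ consist of those elements whose entire path is $\cF_s$-measurable. For $w,v\in\bL$ we denote by $X^w$ and $J_wv$ the solutions of
\[
X^w=w+S*F(X^w)+S\diamond G(X^w),\qquad y=v+S*(F'(X^w)y)+S\diamond(G'(X^w)y).
\]
By \eqref{eq:Lq} and \eqref{eq:G}, both $y=J_wv$ and $y=X^{w+v}-X^w$ satisfy
\begin{equation}\label{eq:basic}
\E\|y(t)\|^q\leq C\,\E\|v(t)\|^q+C\Lambda\int_0^t(t-r)^{\theta-1}\E\|y(r)\|^q\,\dl r.
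\end{equation}
Picard iteration, Lemma~\ref{lem:Gronwall} and \eqref{eq:zeta} thus show that the solutions exist uniquely in $\bL$, and that
\begin{equation}\label{eq:stab}
\tn{J_wv}+\tn{X^{w+v}-X^w}\leq K\tn v.
\end{equation}
If $v$ vanishes on $[0,s]$, then so does $y$, and \eqref{eq:basic} holds conditionally on $\cF_s$. Put $\lambda:=C_1\Lambda^{1/(1-\gamma)}$, where $C_1$ is large and will be fixed below. For $v=S(\cdot,s)a\in\bL$ with $\cF_s$-measurable $a$, and for $t>s$, Lemma~\ref{lem:Gronwall} gives
\begin{equation}\label{eq:kick}
\begin{aligned}
\E\big[\|J_wv(t)\|^q\,\big|\,\cF_s\big]&\leq Ce^{\lambda(t-s)}(t-s)^{-q\rho_*/2}|a|_*^q,\\
\E\big[\|X^{w+v}(t)-X^w(t)\|^q\,\big|\,\cF_s\big]&\leq Ce^{\lambda(t-s)}(t-s)^{-q\rho/2}\|a\|_U^q.
\end{aligned}
\end{equation}

In order to undo the change of measure later, we carry along a \emph{weight}. This is a random variable $R$ with $|R|\leq1$ that is a function of $\sum_{(t,z)\in N,\,|z|>1}\delta_z$. Adding a point $(t,z)$ to $N$ turns $R$ into a weight $R_z$. It is essential that $R_z$ does not depend on $t$, and that $R_z=R$ for $|z|\leq1$. We study the linear functionals
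\[
\ell_w^R(v):=\E\big[Rf'(X^w)J_wv\big],\qquad v\in\bL,
\]
whose norms are at most $K$ by \eqref{eq:stab}. A pair of predictable $U$-valued processes $a(t)$, $b(t,z)$ is called \emph{$s$-admissible} if it vanishes for $t<s$ and
\[
\int_0^T(1+\psi_0(t))\,\E\Big[\|a(t)\|_U^q+\int_E\|b(t,z)\|_U^q\,\mu(\dl z)\Big]\dl t<\infty.
\]

\begin{lemma}[Duality formula]\label{lem:dual}
Let $w\in\bL_s$ and $w_{t,z}:=w+S(\cdot,t)G(X^w(t),z)$. If $(0,b)$ is $s$-admissible and $B\in\{S,Q\}$, then
\[
\ell_w^R(B\diamond b)=\int_s^T\!\!\int_E\big(\ell_{w_{t,z}}^{R_z}-\ell_w^R\big)\big(B(\cdot,t)b(t,z)\big)\,\mu(\dl z)\,\dl t.
\]
\end{lemma}

\begin{proof}
Put $u_{t,z}:=B(\cdot,t)b(t,z)$. By \eqref{eq:zeta}, $\iint\tn{u_{t,z}}^q\,\dl\mu\,\dl t<\infty$, and $w_{t,z}\in\bL_t$ for almost all $(t,z)$ with $t>s$. As $\mu$ is finite,
\[
B\diamond b=\sum_{(t,z)\in N}u_{t,z}-\int_s^T\!\!\int_Eu_{t,z}\,\mu(\dl z)\,\dl t,
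\]
and the last term is a Bochner integral in $\bL$, which commutes with $\ell_w^R$. To the finite sum we apply the pathwise linearity of $J_w$ and then \eqref{eq:Mecke}. It remains to identify the effect of an added point $(t,z)$ with $t>s$. It changes neither $w$ nor $u_{t,z}$. In the equation for $X^w$ it creates the additional term $S(\cdot,t)G(X^w(t),z)$, so that $X^w$ becomes $X^{w_{t,z}}$. In the equation for $J_wu_{t,z}$ it creates no additional term, because the solution vanishes on $[0,t]$. Hence $J_wu_{t,z}$ becomes $J_{w_{t,z}}u_{t,z}$. The resulting integral converges absolutely by \eqref{eq:stab}.
\end{proof}

The next estimate is the central one. Its right hand side is a first moment, so it can be applied to products of two processes that have only $q$ moments.

\begin{prop}[$L^1$-estimate]\label{prop:L1}
For all $w\in\bL_s$, all weights $R$ and all $s$-admissible $(a,b)$,
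\[
|\ell_w^R(S*a+S\diamond b)|\leq K\int_s^T\psi_\lambda(t)\,\E\Big[|a(t)|_*+\int_E\Theta(X^w(t),z)\,|b(t,z)|_*\,\mu(\dl z)\Big]\dl t.
\]
\end{prop}

\begin{proof}
Let $M$ be the smallest constant that can replace $K$, simultaneously for all $s,w,R,a,b$. We show that $M$ is finite and then bound it in terms of itself. The constants $C$ in this proof do not depend on $C_1$.

\emph{Step 1.} By \eqref{eq:kick} and $\rho_*/2\leq\gamma$, for every $w\in\bL$ and $\cF_t$-measurable $a_0$ with $S(\cdot,t)a_0\in\bL$,
\begin{equation}\label{eq:first}
|\ell_w^R(S(\cdot,t)a_0)|\leq C\psi_\lambda(t)\,\E|a_0|_*.
\end{equation}
This controls the term $S*a=\int S(\cdot,t)a(t)\,\dl t$ with a constant $C$. Together with Lemma~\ref{lem:dual} and the bound $\Theta\geq n^{1-q}$, which follows from Remark~\ref{rem:finite}, it also gives $M\leq Cn^{q-1}<\infty$.

\emph{Step 2.} Let $w\in\bL_s$, let $\tilde w\in\bL$ agree with $w$ on $[0,s]$, and let $v\in\bL$. Put $e:=X^{\tilde w}-X^w$ and $y:=J_{\tilde w}v$. Then $y=J_w(v+S*a+S\diamond b)$ for the $s$-admissible pair
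\[
a=\big(F'(X^{\tilde w})-F'(X^w)\big)y,\qquad b=\big(G'(X^{\tilde w})-G'(X^w)\big)y.
\]
Hence $(\ell_{\tilde w}^R-\ell_w^R)(v)=\E[R(f'(X^{\tilde w})-f'(X^w))y]+\ell_w^R(S*a+S\diamond b)$. By \eqref{eq:G} and the definition of $M$,
\begin{equation}\label{eq:compare}
\begin{aligned}
|(\ell_{\tilde w}^R-\ell_w^R)(v)|&\leq\E\big[\|e\|_\zeta^{q-1}\|y\|_\zeta\big]\\
&\quad+C\Lambda M\int_s^T\psi_\lambda(t)\,\E\big[\|e(t)\|^{q-1}\|y(t)\|\big]\,\dl t.
\end{aligned}
\end{equation}

\emph{Step 3.} Specialize to $\tilde w=w+S(\cdot,s)a_1$ and $v=S(\cdot,s)a_0$, with $\cF_s$-measurable $a_0,a_1$. By \eqref{eq:kick} and the conditional H\"older and Minkowski inequalities,
\begin{align*}
\E\big[\|e(t)\|^{q-1}\|y(t)\|\,\big|\,\cF_s\big]&\leq Ce^{\lambda(t-s)}(t-s)^{-\gamma}\|a_1\|_U^{q-1}|a_0|_*,\\
\E\big[\|e\|_\zeta^{q-1}\|y\|_\zeta\,\big|\,\cF_s\big]&\leq Ce^{\lambda T}b_\zeta(s)^{q-1}b_*(s)\,\|a_1\|_U^{q-1}|a_0|_*,
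\end{align*}
with $b_\zeta$, $b_*$ as in the previous subsection. If $\gamma>0$, Jensen's inequality gives $b_\zeta\leq\psi_0^{\rho/(2\gamma)}$ and $b_*\leq\psi_0^{\rho_*/(2\gamma)}$, so that $b_\zeta^{q-1}b_*\leq\psi_0$. The latter bound is trivial if $\gamma=0$. Now \eqref{eq:compare} and \eqref{eq:psi} yield
\begin{equation}\label{eq:second}
|(\ell_{\tilde w}^R-\ell_w^R)(v)|\leq C\big(e^{\lambda T}+\Lambda\lambda^{\gamma-1}M\big)\,\psi_\lambda(s)\,\E\big[\|a_1\|_U^{q-1}|a_0|_*\big].
\end{equation}

\emph{Step 4.} In Lemma~\ref{lem:dual} with $B=S$ we write
\begin{equation}\label{eq:split}
\ell_{w_{t,z}}^{R_z}-\ell_w^R=\big(\ell_{w_{t,z}}^{R_z}-\ell_w^{R_z}\big)+\big(\ell_w^{R_z}-\ell_w^R\big).
\end{equation}
The first difference is estimated by \eqref{eq:second} at time $t$, with $a_1=G(X^w(t),z)$ and $a_0=b(t,z)$. Here $\|a_1\|_U^{q-1}\leq\Theta(X^w(t),z)$. The second difference vanishes for $|z|\leq1$. For $|z|>1$ we have $\Theta\geq1$ and use \eqref{eq:first}. Altogether,
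\[
M\leq Ce^{\lambda T}+C\Lambda\lambda^{\gamma-1}M=Ce^{\lambda T}+CC_1^{\gamma-1}M.
\]
Fix $C_1$ so large that $CC_1^{\gamma-1}\leq\frac12$. Since $M<\infty$, we obtain $M\leq2Ce^{\lambda T}\leq K$.
\end{proof}

\begin{corollary}[H\"older continuity and Taylor estimate]\label{cor:Holder}
If $w\in\bL_s$, and $\tilde w\in\bL$ agrees with $w$ on $[0,s]$, then
\begin{equation}\label{eq:Holder}
\|\ell_{\tilde w}^R-\ell_w^R\|_{\bL^*}\leq K\tn{\tilde w-w}^{q-1}.
\end{equation}
If $w\in\bL_0$ and $v\in\bL$, then
\begin{equation}\label{eq:Taylor}
\big|\E[R(f(X^{w+v})-f(X^w))]-\ell_w^R(v)\big|\leq K\tn v^q.
\end{equation}
\end{corollary}

\begin{proof}
As $\psi_\lambda\leq K\psi_0$, \eqref{eq:Holder} follows from \eqref{eq:compare}, H\"older's inequality and \eqref{eq:stab}. Next, $e:=X^{w+v}-X^w$ equals $J_w(v+S*a+S\diamond b)$, where $a=\int_0^1(F'(X^w+\sigma e)-F'(X^w))e\,\dl\sigma$ and $b$ is defined in the same way from $G$. Proposition~\ref{prop:L1} and \eqref{eq:G} give $|\ell_w^R(S*a+S\diamond b)|\leq K\tn e^q$. Moreover, $|f(X^w+e)-f(X^w)-f'(X^w)e|\leq\|e\|_\zeta^q$. Now \eqref{eq:Taylor} follows from \eqref{eq:stab}.
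\end{proof}

\begin{prop}[Weak error under $\P_\eta$]\label{prop:tilted}
For every weight $R$,
\[
\big|\E_\eta[R(f(\tilde X)-f(X))]\big|\leq K\tau^\theta L_\tau^2.
\]
\end{prop}

\begin{proof}
Let $w:=S(\cdot)X_0$, so that $X=X^w$ and $\tilde X=X^{w+\varepsilon}$. By Proposition~\ref{prop:strong} and \eqref{eq:Q} we have $\tn\varepsilon^q\leq K\tau^\theta$ and $\tn{\varepsilon_0+Q*F(\tilde X)}\leq K\tau^\theta L_\tau$. In view of \eqref{eq:Taylor} and Lemma~\ref{lem:dual}, it remains to bound
\[
\ell_w^R(Q\diamond G(\tilde X))=\langle D,u\rangle:=\int_\R\int_ED_{t,z}(u_{t,z})\,\mu(\dl z)\,\dl t,
\]
where $D_{t,z}:=\ell_{w_{t,z}}^{R_z}-\ell_w^R$ and $u_{t,z}:=Q(\cdot,t)G(\tilde X(t),z)$ for $t\in(0,T)$, and both are zero otherwise. Below, the norms of $D$ and $u$ are those of $L^{q'}(\dl t\otimes\mu;\bL^*)$ and $L^q(\dl t\otimes\mu;\bL)$, and shifts act on $t$.

\emph{Step 1: $D$ is regular in time.} We claim that
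\begin{equation}\label{eq:Dreg}
\|D\|\leq K,\qquad\|D_{\cdot+\delta}-D\|\leq K\delta^{\theta/q'},\qquad0<\delta\leq2.
\end{equation}
By \eqref{eq:split} and \eqref{eq:Holder}, $\|D_{t,z}\|_{\bL^*}^{q'}\leq K(\tn{w_{t,z}-w}^q+\one_{|z|>1})$. By \eqref{eq:G} and Proposition~\ref{prop:strong}, the $\mu$-integral of this is at most $K(1+\int_{(t,T]}(r-t)^{\theta-1}\bar\zeta(\dl r))$. Integration over a $t$-interval of length $\delta\leq T$ gives at most $K\delta^\theta$. This proves the first bound, and it takes care of those $t$ in the second bound for which $t$ or $t+\delta$ lies outside $(0,T)$.

For the other $t$ we apply \eqref{eq:Holder} to $w_{t,z}\in\bL_t$ and $w_{t+\delta,z}$, with the common weight $R_z$. This gives $\|D_{t+\delta,z}-D_{t,z}\|_{\bL^*}^{q'}\leq K\tn{w_{t+\delta,z}-w_{t,z}}^q$, where
\begin{align*}
(w_{t+\delta,z}-w_{t,z})(r)&=\big(S(r,t+\delta)-S(r,t)\big)G(X(t+\delta),z)\\
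&\quad+S(r,t)\big(G(X(t+\delta),z)-G(X(t),z)\big).
\end{align*}
From $\|S(s+\delta)-S(s)\|_{U\to H}\leq Cs^{-\rho/2}\min(1,\delta/s)$ we get
\begin{equation}\label{eq:Sreg}
\int_\R\|S(r,t+\delta)-S(r,t)\|_{U\to H}^q\,\dl t\leq C\delta^\theta.
\end{equation}
By \eqref{eq:Sreg}, \eqref{eq:G} and the time regularity in Proposition~\ref{prop:strong}, the $q$-th moment of each of the two terms has $\dl t\otimes\mu$-integral at most $K\delta^\theta$, uniformly in $r$. Integration against $\bar\zeta(\dl r)$ proves \eqref{eq:Dreg}.

\emph{Step 2: time averages of $u$ are small.} Put $u^\delta:=\delta^{-1}\int_0^\delta u_{\cdot-\sigma}\,\dl\sigma$. For fixed $r$ and $t$, the norm of $u_{t,\cdot}(r)$ in $L^q(\P_\eta\otimes\mu;H)$ is at most $K\bar Q(r-t)$. We apply Young's convolution inequality in $t$ and then integrate against $\bar\zeta(\dl r)$. By \eqref{eq:Q},
\begin{equation}\label{eq:ureg}
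\|u\|\leq K\tau^{\theta/q},\qquad\|u^\delta\|\leq K\delta^{-1/q'}\tau^{1-\rho/2}L_\tau.
\end{equation}

\emph{Step 3: summation over scales.} By \eqref{eq:Dreg} and \eqref{eq:ureg},
\[
|\langle D,u-u^\tau\rangle|\leq\frac1\tau\int_0^\tau|\langle D-D_{\cdot+\sigma},u\rangle|\,\dl\sigma\leq K\tau^{\theta/q'+\theta/q}=K\tau^\theta.
\]
We have $u^{2\delta}=\frac12(u^\delta+u^\delta_{\cdot-\delta})$ and $(\theta-1)/q'=-(q-1)\rho/2\leq0$. Hence, for $\tau\leq\delta\leq1$,
\[
|\langle D,u^\delta-u^{2\delta}\rangle|=\tfrac12|\langle D-D_{\cdot+\delta},u^\delta\rangle|\leq K\delta^{-(q-1)\rho/2}\tau^{1-\rho/2}L_\tau\leq K\tau^\theta L_\tau.
\]
Starting from $\delta=\tau$, at most $CL_\tau$ doublings lead to some $\delta\in[1,2)$. For this $\delta$ we have $|\langle D,u^\delta\rangle|\leq K\tau^{1-\rho/2}L_\tau$. Adding the estimates completes the proof.
\end{proof}

\subsection{Multiplicative noise}
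We now return to the original measure $\P$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\Delta:=f(\tilde X)-f(X)$, $p:=\alpha-\eta_0$ and $\Omega':=\{\tau^{p'}\Pi\leq1\}$. By Proposition~\ref{prop:strong}, $\Delta$ is bounded in $L^p(\P)$. Since $\E\Pi<\infty$, the H\"older and Markov inequalities give $\E[|\Delta|\one_{\Omega\setminus\Omega'}]\leq C\tau$. The variable $R:=(\tau^{p'}\Pi)^{2\eta}\one_{\Omega'}$ is a weight, and
\[
\E[\Delta\one_{\Omega'}]=c_\eta^{-1}\tau^{-2p'\eta}\,\E_\eta[R\Delta].
\]
Proposition~\ref{prop:tilted} and \eqref{eq:K} thus show that, for every $\eta\in(0,\eta_0]$,
\[
\Err(f)\leq\tau^\kappa L_\tau^2\exp\big(C\Lambda_\eta^{1/(1-\gamma)}+C\eta L_\tau\big).
\]
A small fixed $\eta$ gives the first assertion. Under \eqref{eq:tails} we have $\Lambda_\eta\leq C/\eta$. As $1/(1-\gamma)\leq1/\kappa_*+C\eta$, this implies $\Lambda_\eta^{1/(1-\gamma)}\leq C\eta^{-1/\kappa_*}$. The choice $\eta=\eta_0L_\tau^{-\kappa_*/(1+\kappa_*)}$ gives the second assertion.
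\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $\chi\colon[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $r\geq1$ put $\varphi_1(y):=\varphi(\chi(\|y\|^2/r^2)y)$ and $\varphi_2:=\varphi-\varphi_1$. The inner mapping is bounded by $2r$, and its first two derivatives are bounded by $C$. Hence $cr^{1-\alpha_-}\varphi_1$ satisfies Assumption~\ref{as:f} with $1$ in place of $\alpha_-$. For $p\in[\alpha_-,\alpha)$ we have
\[
\|\varphi_2'(y)\|\leq C\one_{\|y\|>r}\|y\|^{\alpha_--1}\leq Cr^{\alpha_--p}\|y\|^{p-1}.
\]
We apply part (ii) to $\varphi_1$, and H\"older's inequality and Proposition~\ref{prop:strong} to $\varphi_2$. For every $\beta'<\beta$ this gives
\[
\Err(f)\leq C_{p,\beta'}\big(r^{\alpha_--1}\tau^{\alpha\beta'/2}+r^{\alpha_--p}\tau^{\beta'/2}\big).
\]
Take $r=(2/\tau)^{\beta/2}$. Both resulting exponents of $\tau$ tend to $(\alpha+1-\alpha_-)\beta/2$ as $p\to\alpha$ and $\beta'\to\beta$.
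\end{proof}

\section{Optimality of the rates}\label{sec:lower}

Let $\mathcal E(h,k)$ be the supremum of $\Err(f)$ over all $f(x)=\varphi(x(T))$ with $[\varphi]\leq1$. All equations in this section have $X_0=0$ and stable tails, and they satisfy our assumptions with $\rho_*=\rho$.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $1\leq\alpha_-<\alpha<\alpha_+\leq2$.
\begin{enumerate}[(i)]
\item In Example~\ref{ex:white}, let $g_0=0$, $g=1$, let the noise be symmetric, and use the finite elements of Lemma~\ref{lem:disc}(iii). Then, for all small $h$ and $k$,
\[
\mathcal E(h,k)\geq c\big(h^{2-\alpha d/2}+k^{1-\alpha d/4}\big)=c\big(h^{\alpha\beta}+k^{\alpha\beta/2}\big).
\]
\item For every $\beta\in(0,\frac2\alpha]$ there is an equation with $F=0$, affine $G$ and $\alpha$-stable noise for which the spectral method satisfies, for all small $h$ and all $k$,
\[
\mathcal E(h,k)\geq h^{\alpha\beta}\exp\big(c|\log h|^{1/(1+\kappa)}\big).
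\]
\item For every $\beta\in(0,\frac2\alpha]$ there is an equation for which the spectral method satisfies, for all small $h$ and all $k$,
\[
\mathcal E(h,k)\geq h^{(\alpha+1-\alpha_-)\beta}\exp\big(-C|\log h|^{1/(1+\kappa)}\big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $k\leq h^2$, parts (ii) and (iii) match the corresponding parts of Theorem~\ref{thm:main}. The functions with $[\varphi]<\infty$ and $\varphi(0)=0$ form a Banach space. By the uniform boundedness principle, each of these two bounds is therefore attained by a single test function along a sequence $h\to0$, $k=h^2$, after a change of $c$ or $C$. In particular, the exponential factor in Theorem~\ref{thm:main}(ii) cannot be replaced by a power of $L_\tau$, even if the constant may depend on $f$.
\end{remark}

\subsection{Stable white noise}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
For an orthogonal projection $P$ in $H$ let $\varphi_P(x):=1-e^{-\|Px\|^2}$, so that $[\varphi_P]\leq C$. Put
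\[
\Sigma:=\int_0^T\!\!\int_\cO\|PS(t)\delta_\xi\|^\alpha\,\dl\xi\,\dl t,\qquad
\tilde\Sigma:=k\sum_{0<t_m\leq T}\int_\cO\|PS_{h,k}^m\delta_\xi\|^\alpha\,\dl\xi.
\]
The variable $PX(T)$ is a symmetric Poisson integral. The number of its summands of norm greater than one is Poisson with mean $c\Sigma$. If there is such a summand, then flipping the sign of the first one shows that $\|PX(T)\|>1$ with conditional probability at least $\frac12$. For $P\tilde X(T)$, the expected number of such summands and the second moment of the remaining part are both at most $C\tilde\Sigma$. Hence
\begin{equation}\label{eq:Sigma}
\E\varphi_P(X(T))\geq c\min(1,\Sigma),\qquad\E\varphi_P(\tilde X(T))\leq C\tilde\Sigma.
\end{equation}

Suppose that $\dim\ker P\leq n$, with $n$ large. The eigenvalues of $A$ satisfy $\lambda_j\asymp j^{2/d}$. For $t\leq n^{-2/d}$, the min-max principle gives
\[
\int_\cO\|PS(t)\delta_\xi\|^2\,\dl\xi=\operatorname{Tr}(PS(2t)P)\geq\sum_{j>n}e^{-2\lambda_jt}\geq cn.
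\]
Since $\|PS(t)\delta_\xi\|\leq Ct^{-d/4}$, it follows that
\begin{equation}\label{eq:codim}
\Sigma\geq cn\int_0^{n^{-2/d}}t^{(2-\alpha)d/4}\,\dl t\geq cn^{-2\kappa/d}.
\end{equation}
For $P=1-P_h$ we can take $n\leq Ch^{-d}$, and $\tilde\Sigma=0$. Thus $\mathcal E(h,k)\geq ch^{2\kappa}$.

Next let $b\geq1$, and let $\ker P$ be spanned by the eigenvectors of $A_h$ with eigenvalues at most $b/k$. The eigenvalues of $A_h$ dominate those of $A$, so we can take $n\leq C(b/k)^{d/2}$. Then \eqref{eq:codim} gives $\Sigma\geq c(k/b)^\kappa$. For $\lambda>b/k$ we have $(1+k\lambda)^{-m}\leq2^{1-m}(k\lambda)^{-1}$. By the multiplier bound \eqref{eq:mult} in the appendix, $\|PS_{h,k}^m\delta_\xi\|\leq C2^{-m}b^{-1}(b/k)^{d/4}$, and therefore $\tilde\Sigma\leq Cb^{1-\alpha}(k/b)^\kappa$. For a large fixed $b$, \eqref{eq:Sigma} yields $\mathcal E(h,k)\geq ck^\kappa$.
\end{proof}

\subsection{Amplification by large jumps}
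In both remaining examples, a high frequency that the scheme does not resolve feeds a much lower frequency, where it is amplified.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Let $L^1,L^2,L^3$ be independent real L\'evy processes. The first two have characteristic function $e^{-t|u|^\alpha}$. The third is centered, with L\'evy measure $\alpha\sigma^{-1-\alpha}\dl\sigma$ on $(0,\infty)$ and no Gaussian part. Let $T=1$ and $\lambda_j:=c_0j^{1/(1+\kappa)}$, with $c_0>0$ to be chosen. In $H=\ell^2\times\ell^2$ consider the system
\begin{equation}\label{eq:system}
\begin{aligned}
\dl W_j+4^jW_j\,\dl t&=j^{-1}2^{j\rho}\,\dl L^1,\\
\dl Y_j+\lambda_jY_j\,\dl t&=W_j\,\dl L^2+\lambda_j^{\rho/2}Y_j\,\dl L^3,\qquad j\geq1.
\end{aligned}
\end{equation}
Here $A$ is diagonal with eigenvalues $4^j$ and $\lambda_j$, and $U=\dot H^{-\rho}$. A jump $\sigma$ of $L^i$ has mark $(i,\sigma)$ and size $|\sigma|$. The three noise coefficients are continuous affine mappings from $H$ to $U$, so all assumptions hold.

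Let $j$ be the least integer with $2^j>1/h$. The scheme sets $W_j$ equal to zero, and hence also $Y_j$. It therefore suffices to bound $\E[1-\cos Y_j(1)]$ from below. Put $a:=j^{-1}2^{-j\beta}$. For $s\in[\frac14,\frac12]$, the variable $W_j(s)/a$ is symmetric $\alpha$-stable with scale between $c$ and $C$. By variation of constants, $Y_j(1)=\int_0^1M(s)W_j(s)\,\dl L^2(s)$, conditionally on $L^1$ and $L^3$. Here $e^{\lambda_j(1-s)}M(s)$ is the stochastic exponential of $\lambda_j^{\rho/2}L^3$ over $(s,1]$. By Jensen's inequality and independence,
\begin{equation}\label{eq:cos}
\begin{aligned}
\E[1-\cos Y_j(1)]&=\E\Big[1-\exp\Big(-\int_0^1|M(s)W_j(s)|^\alpha\,\dl s\Big)\Big]\\
&\geq\int_0^1\E\big[1-e^{-|M(s)W_j(s)|^\alpha}\big]\dl s\geq c\int_{1/4}^{1/2}\E\min\big(1,(aM(s))^\alpha\big)\,\dl s.
\end{aligned}
\end{equation}

Fix $s\in[\frac14,\frac12]$ and put $u:=(1-s)\lambda_j^{1-\kappa}$. By self-similarity, the stochastic exponential above has the law of $e^{\Xi(u)}\prod_i(1+\sigma_i)$. The $\sigma_i$ are the jumps of $L^3$ in $[0,u]$ that exceed one, and their number is Poisson with mean $u$. The L\'evy process $\Xi$ is independent of them and has bounded jumps, so that $\P(\Xi(u)\geq-C(1+u))\geq\frac12$. Let $b:=\log(1/a)$ and $n:=\lfloor(ub/e)^{1/2}\rfloor$, which is positive for small $h$. We restrict to the event that there are exactly $n$ jumps $\sigma_i$, none of them greater than $e^{b/n}$. On this event $a\prod_i\sigma_i\leq1$. Hence
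\begin{align*}
\E\min\big(1,(aM(s))^\alpha\big)&\geq a^\alpha e^{-\alpha\lambda_j-C(1+u)}\,\frac{u^n}{n!}\Big(\int_1^{e^{b/n}}\frac{\alpha\,\dl\sigma}\sigma\Big)^n\\
&\geq a^\alpha e^{-\alpha\lambda_j-C(1+u)}\Big(\frac{ub}{n^2}\Big)^n\geq a^\alpha e^{n-\alpha\lambda_j-C(1+u)}.
\end{align*}
As $b\geq j\beta\log2$, we have $n+1\geq c\,c_0^{(1-\kappa)/2}j^{1/(1+\kappa)}$, with $c$ independent of $c_0$. Moreover, $u=o(j^{1/(1+\kappa)})$. Choose $c_0$ so small that $c\,c_0^{(1-\kappa)/2}\geq2\alpha c_0$. Then the last exponent is at least $c_0j^{1/(1+\kappa)}$ for large $j$. Since $a^\alpha\geq cj^{-\alpha}h^{\alpha\beta}$ and $j\asymp|\log h|$, the assertion follows from \eqref{eq:cos}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(iii)]
Keep $T$, $W_j$, $\lambda_j$, $j$ and $a$ from the previous proof, but let $L^2$ be compound Poisson with L\'evy measure $\one_{|\sigma|>1}|\sigma|^{-1-\alpha}\dl\sigma$. In $H=(\ell^2)^3\times\R$, replace the second line of \eqref{eq:system} by
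\begin{gather*}
\dl Y_j+\lambda_jY_j\,\dl t=W_j\,\dl L^2,\qquad\dl Z_j+\lambda_jZ_j\,\dl t=(1-\cos Y_j)\,\dl t,\qquad j\geq1,\\
\dl Y_0+Y_0\,\dl t=\dl L^2.
\end{gather*}
The drift maps $H$ to $H$ and has a bounded Lipschitz derivative, so all assumptions hold. Let $\varphi(x):=z_j(1+\|x\|^2)^{(\alpha_--1)/2}$, where $z_j$ is the coordinate corresponding to $Z_j$. For $\alpha_-=1$ this function is linear. For $\alpha_->1$ we have $\|\varphi''(x)\|\leq C(1+\|x\|)^{\alpha_--2}$, and we integrate along segments. In both cases $[\varphi]\leq C$, uniformly in $j$.

As before, $\varphi(\tilde X(1))=0$, whereas $\varphi(X(1))\geq0$. Consider the event that $L^2$ has exactly one jump in $[0,1]$, that this jump lies in $[1/a,2/a]$ and occurs at a time $s\in[\frac14,\frac12]$, and that $|W_j(s)|\in[a/2,a]$. Its probability is at least $ca^\alpha$. On this event $e^{-\lambda_j}/2\leq|Y_j(t)|\leq2$ for $t\in(s,1]$. Hence $Z_j(1)\geq ce^{-3\lambda_j}$, and also $Y_0(1)\geq c/a$. We conclude that $\E\varphi(X(1))\geq ce^{-3\lambda_j}a^{\alpha+1-\alpha_-}$, which implies the assertion.
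\end{proof}

\appendix
\section{Postponed proofs}

\begin{proof}[Proof of Proposition~\ref{prop:strong}]
We first work under $\P_\eta$. If $B$ is a kernel and $Y$ is predictable, then H\"older's inequality, \eqref{eq:Lq} and \eqref{eq:G} give
\begin{equation}\label{eq:conv}
\E_\eta\big\|(B*F_\eta(Y)+B\diamond G(Y))(t)\big\|^q\leq C\Lambda\int_0^t\|B(t,s)\|_{U\to H}^q\big(1+\E_\eta\|Y(s)\|^q\big)\,\dl s.
\end{equation}
For the difference of two such expressions the same bound holds with the last factor replaced by $\E_\eta\|Y_1(s)-Y_2(s)\|^q$. Picard iteration with $B=S$ yields a solution that is bounded in $L^q(\P_\eta;H)$. The variables $X^m$ lie in this space by induction. Lemma~\ref{lem:Gronwall} with $B=S$ and $B=\tilde S$ gives the moment bounds. The time regularity follows from \eqref{eq:conv}, \eqref{eq:Sreg} and $\|(S(t)-S(s))X_0\|\leq C(t-s)^\kappa$. The bound on $\varepsilon$ follows from \eqref{eq:conv} with $B=Q$ and \eqref{eq:Q}. The bound on $\tilde X-X$ then follows from \eqref{eq:defect} and Lemma~\ref{lem:Gronwall}.

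On $\Omega_n$ the density $\dl\P/\dl\P_\eta$ has moments of all orders. By H\"older's inequality, the process just constructed is a mild solution, with any exponent in $(\alpha,q)$. Under $\P(\cdot\,|\,\Omega_n)$, the measure $N$ is Poisson with intensity $\dl t\otimes\one_{|z|\leq n}\nu$, and the equation again keeps its form with a modified drift. The difference form of \eqref{eq:conv} and Lemma~\ref{lem:Gronwall} show that any two mild solutions agree on $\Omega_n$. As $\P(\Omega_n)\to1$, the solution is unique, and in particular it does not depend on $\eta$. The assertions under $\P$ follow from \eqref{eq:transfer}, since $\theta/q\to\beta/2$ as $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
Fix $\eta\leq\alpha-p$. As in the previous proof, $y_n(t):=\E_\eta\|X_n(t)-X(t)\|^q$ satisfies $y_n(t)\leq C_\eta\int_0^t(t-s)^{\theta-1}(y_n(s)+r_n(s))\,\dl s$, where
\[
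r_n(s):=\E_\eta\Big[\|(1-p_n)X(s)\|^q+\int_{|z|\leq1/n}\|G(X(s),z)\|_U^q\,\mu(\dl z)\Big].
\]
The functions $r_n$ are uniformly bounded and tend to zero pointwise. By Lemma~\ref{lem:Gronwall}, $y_n\to0$ uniformly, and \eqref{eq:transfer} gives the claim. The same argument with the kernel $\tilde S$ applies to the scheme.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:disc}]
(i) The cited assumption contains the stability bound, as well as
\[
\|(S_{h,k}^m-S(t_m))A^{r/2}\|\leq Ct_m^{-(r+\sigma)/2}(h^\sigma+k^{\sigma/2})
\]
for $m\geq1$, $\sigma\in[0,2]$ and $-\sigma\leq r\leq\min(1,2-\sigma)$. Take $(r,\sigma)=(\rho,2-\rho)$ and $(r,\sigma)=(-2\kappa,2\kappa)$. For $m=0$ use $\|P_hX_0-X_0\|\leq\|S_{h,k}X_0-X_0\|$.

(ii) For $m\geq1$ and $\lambda>0$ we have the elementary inequalities
\begin{equation}\label{eq:scalar}
\begin{gathered}
(1+k\lambda)^{-m}\leq(1+t_m\lambda)^{-1},\\
0\leq(1+k\lambda)^{-m}-e^{-t_m\lambda}\leq C\min\big(k\lambda,\ k/t_m,\ 1/(t_m\lambda)\big).
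\end{gathered}
\end{equation}
Multiplication by $\lambda^{\rho/2}$ or $\lambda^{-\kappa}$ gives the required bounds for eigenvalues $\lambda\leq h^{-2}$. For $\lambda>h^{-2}$ use $\lambda^{\rho/2}e^{-t\lambda}\leq h^{2-\rho}/t$ and $\lambda^{-\kappa}\leq h^{2\kappa}$.

(iii) The estimate for $X_0$ and the bound $\|e^{-tA_h}P_h-S(t)\|_{\mathcal L(H)}\leq Ch^2/t$ are standard, see \cite[Chapters~3 and 7]{Tho}. By self-adjointness it suffices to prove the other two estimates in the norm of operators from $H$ to $V=C_0(\cO)$. Since $d\leq3$, the nodal interpolant $I_h$ and all $v_h\in V_h$ satisfy
\[
\|v-I_hv\|+h^{d/2}\|v-I_hv\|_\infty\leq Ch^2\|v\|_{H^2},\qquad\|v_h\|_\infty\leq Ch^{-d/2}\|v_h\|,
\]
see \cite[Sections~4.4 and 4.5]{BS}. Inserting $I_hS(t)x$ and using $\|S(t)x\|_{H^2}\leq C\|x\|/t$, we obtain
\begin{equation}\label{eq:semi}
\|e^{-tA_h}P_h-S(t)\|_{H\to V}\leq Ch^{2-d/2}t^{-1}.
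\end{equation}
Thus $\|e^{-tA_h}P_h\|_{H\to V}\leq Ct^{-d/4}$, by \eqref{eq:semi} if $t\geq h^2$ and by the inverse inequality otherwise. We apply this with $t=2^{-j}$ on each dyadic part of the spectrum of $A_h$. For every function $r$ this gives
\begin{equation}\label{eq:mult}
\|r(A_h)P_h\|_{U\to H}=\|r(A_h)P_h\|_{H\to V}\leq C\sum_{j\in\mathbb Z}2^{jd/4}\sup_{2^j<\lambda\leq2^{j+1}}|r(\lambda)|.
\end{equation}
As $0<d/4<1$, \eqref{eq:scalar} and \eqref{eq:mult} imply
\[
\|S_{h,k}^m\|_{U\to H}\leq Ct_m^{-d/4},\qquad\|S_{h,k}^m-e^{-t_mA_h}P_h\|_{U\to H}\leq Ck^{1-d/4}t_m^{-1}.
\]
Together with \eqref{eq:semi} this completes the proof.
\end{proof}

\end{document}
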